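\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title[Betti numbers of three-row Springer fibers]{Log-concavity of the Betti numbers of Springer fibers in the three-row case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Betti numbers of the Springer fiber of a nilpotent endomorphism with at most three Jordan blocks form a log-concave sequence, whatever the sizes of the blocks. In particular they are unimodal, which settles the three-row problem raised by Precup and Tymoczko. We also show that the quotient of the Betti sequences of two such fibers is monotone when their Jordan types are comparable in the dominance order.
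\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $u$ be a nilpotent endomorphism of $\mathbb{C}^n$. The complete flags whose subspaces are all stable by $u$ form a projective variety $\mathcal{B}_u$, the \emph{Springer fiber} of $u$. Its cohomology vanishes in odd degrees \cite{Spa} and carries Springer's action of the symmetric group \cite{Spr}. Its Poincar\'e polynomial is a Green polynomial of the general linear group.

The even Betti numbers of a smooth projective variety are unimodal, by the hard Lefschetz theorem. For singular varieties this may fail, and it does fail for some Schubert varieties \cite{Sta}. Springer fibers are usually reducible, their Betti numbers are not symmetric, and it is not known whether these numbers are always unimodal.

L.~Fresse, R.~Mansour and A.~Melnikov \cite{FMM} proved unimodality for the Jordan types $(a,b)$, $(a,b,1)$, $(a,1^b)$ and $(2^2,1^b)$. Later, M.~Precup and J.~Tymoczko \cite{PT} showed that a Springer fiber with at most three Jordan blocks has the Betti numbers of a union of Schubert varieties, and asked whether this could be used to extend unimodality to the three-row case \cite[Question 7.1]{PT}. In this article we obtain that extension by a different method, in the stronger form of log-concavity.

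\subsection{Betti numbers of $\mathcal{B}_u$}\label{betti}

The sizes of the Jordan blocks of $u$ form a partition $\lambda=(\lambda_1\geq\lambda_2\geq\ldots)$ of $n$, which we view as a Young diagram with rows $\lambda_i$. We write
\[
b_e(\lambda)=\dim H^{2e}(\mathcal{B}_u,\mathbb{Q}),\qquad d(\lambda)=\sum_i(i-1)\lambda_i=\dim\mathcal{B}_u .
\]
We rely on two classical formulas. Let $f^\mu$ be the number of standard tableaux of shape $\mu$, and let $K_{\mu\lambda}(t)$ be the Kostka--Foulkes polynomial. Then (see \cite{HS}, \cite{GP})
\begin{equation}\label{green}
\sum_e b_e(\lambda)q^e=\sum_{\mu}f^\mu\,q^{d(\lambda)}K_{\mu\lambda}(q^{-1}),
\end{equation}
where $\mu$ runs over the partitions of $n$ which dominate $\lambda$. Next, for $\lambda_i>0$, let $\lambda^{(i)}$ be obtained by lowering $\lambda_i$ by one and reordering the parts. Then (see \cite{Spa}, \cite{GP}, \cite{Fr})
\begin{equation}\label{recursion}
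b_e(\lambda)=\sum_{i:\,\lambda_i>0} b_{e-i+1}(\lambda^{(i)}).
\end{equation}
By induction, (\ref{recursion}) shows that $b_e(\lambda)>0$ exactly for $0\leq e\leq d(\lambda)$.

\subsection{Statement of the results}

\begin{theorem}\label{main}
If $\lambda$ has at most three rows, then
\[
b_{e-1}(\lambda)\,b_{e+1}(\lambda)\leq b_e(\lambda)^2\quad\text{for all } e.
\]
In particular, the sequence $b_0(\lambda),\ldots,b_{d(\lambda)}(\lambda)$ is unimodal.
\end{theorem}

One step of the proof refines the known inequality $b_e(\nu)\leq b_e(\lambda)$, valid when $\nu$ dominates $\lambda$.

\begin{theorem}\label{dominance}
Let $\lambda,\nu$ be partitions of $n$ with at most three rows. If $\nu$ dominates $\lambda$, then $b_e(\nu)/b_e(\lambda)$ is a weakly decreasing function of $e\in\{0,\ldots,d(\lambda)\}$.
\end{theorem}

We prove Theorem \ref{main} by induction with (\ref{recursion}). Since a sum of log-concave sequences need not be unimodal, the three terms have to be compared with one another. To this end we cut the Betti sequence into layers, which are all values of one explicit sum (section \ref{sec2}). We study the variations of this sum (section \ref{sec3}) and derive three comparisons between Betti sequences (section \ref{sec4}). These allow us to conclude (section \ref{sec5}). The explicit form of the layers is special to three rows, and the problem for an arbitrary $\lambda$ remains open.

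The closest arguments in the literature concern other sequences. M.~B\'ona \cite{Bo} proves log-concavity for parking functions with the order $\preceq$ recalled below, a decomposition into layers, and a comparison between words of different lengths. Propositions \ref{compare-hc} and \ref{compare-n} are analogues of the last two steps. Monotonicity of quotients of the numbers $f^\mu$ also underlies Y.~Li's work \cite{Li} on longest increasing subsequences.

\subsection{Notation}\label{notation}

``Increasing'' and ``decreasing'' are meant in the weak sense. We set $1/m!=0$ for $m<0$. From now on, partitions have at most three rows and are written as triples. The hook formula reads
\begin{equation}\label{hook}
f^\mu=\frac{n!\,(\mu_1-\mu_2+1)(\mu_2-\mu_3+1)(\mu_1-\mu_3+2)}{(\mu_1+2)!\,(\mu_2+1)!\,\mu_3!}.
\end{equation}

A \emph{sequence} is a finitely supported family $A=(A_e)_{e\in\mathbb{Z}}$ of nonnegative numbers. For $A\neq0$, the mean of a function $\varphi$ is $\langle\varphi\rangle_A=\sum\varphi(e)A_e/\sum A_e$. The \emph{likelihood ratio order} is defined by
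\[
A\preceq B\quad\text{if}\quad A_{e'}B_e\leq A_eB_{e'}\ \text{ for all }e<e'.
\]
We use the following standard facts.
\begin{itemize}
\item[(O1)] If $A_i\preceq B$ for all $i$, then $\sum A_i\preceq B$. If $A\preceq B$, then $A\preceq A+B$.
\item[(O2)] The relation $\preceq$ is transitive on nonzero sequences (see \cite[Lemma 3.1]{Bo}).
\item[(O3)] Suppose that the supports of $A,B$ are intervals $[i,j]$, $[i',j']$ with $i\leq i'$, $j\leq j'$, and that $B_e/A_e$ increases on their intersection. Then $A\preceq B$.
\item[(O4)] If $A\preceq B$ are nonzero and $\varphi$ increases on the union of their supports, then $\langle\varphi\rangle_A\leq\langle\varphi\rangle_B$.
\end{itemize}
For (O4), expand $\sum_{e<e'}(\varphi(e')-\varphi(e))(A_eB_{e'}-A_{e'}B_e)\geq0$.

\section{Decomposition of the Betti sequence into layers}\label{sec2}

In this section, we write $b_e(\lambda)$ as the sum of the numbers $f^\mu$ over the lattice points of a polygon. We then compute the contributions of two sides of this polygon.

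\subsection{The sequences $b(n,h,c)$}\label{sequences}

Let $n\geq0$, $h$, $c$ be integers. Let $\Lambda(n,h,c)$ be the set of partitions $\nu$ of $n$ with $\nu_2+\nu_3\leq h$ and $\nu_3\leq c$. Let $R_e(n,h,c)$ be the set of partitions $\mu$ of $n$ such that
\begin{equation}\label{region}
\mu_2+2\mu_3\leq e\leq\min(2\mu_2+\mu_3,\ \mu_1+2\mu_3,\ \mu_3+h,\ \mu_2+\mu_3+c).
\end{equation}
Equivalently, $j=e-d(\mu)$ is nonnegative and $(\mu_1-j,\mu_2,\mu_3+j)\in\Lambda(n,h,c)$. We define the sequence $b(n,h,c)$ by
\[
b_e(n,h,c)=\sum_{\mu\in R_e(n,h,c)}f^\mu .
\]
It depends only on the set $\Lambda(n,h,c)$, it increases termwise with $h$ and $c$, and it is zero if $h<0$ or $c<0$.

\begin{proposition}\label{formula}
Let $\lambda$ be a partition of $n$, and set $h=\lambda_2+\lambda_3$, $c=\lambda_3$.
\begin{itemize}
\item[(a)] We have $b(\lambda)=b(n,h,c)$.
\item[(b)] If $n\geq1$, then $b(\lambda^{(1)})$, $b(\lambda^{(2)})$, $b(\lambda^{(3)})$ are respectively
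\[
b(n-1,h,c),\quad b(n-1,h-1,c),\quad b(n-1,h-1,c-1),
\]
where $b(\lambda^{(i)})$ stands for $0$ if $\lambda_i=0$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $\mu$ dominate $\lambda$, and set $x=\mu_1-\lambda_1$, $y=\lambda_3-\mu_3$, so that $d(\lambda)-d(\mu)=x+y$. In view of (\ref{green}), we have to check that
\begin{equation}\label{kostka}
K_{\mu\lambda}(t)=\sum_{j=0}^m t^{x+y-j},\qquad m=\min(x,\,y,\,\mu_1-\mu_2,\,\mu_2-\mu_3).
\end{equation}
This known formula is the three-row form of Lascoux's atomic decomposition \cite{La}. We recall a proof. By \cite[III.6, Example 4]{Mac},
\[
K_{\mu\lambda}(t)=\sum_{w\in\mathfrak{S}_3}\mathrm{sgn}(w)\,P\big(w(\mu+(2,1,0))-\lambda-(2,1,0)\big),
\]
where $P(x',y'-x',-y')=\sum_{j=0}^{\min(x',y')}t^{x'+y'-j}$. As $\mu_3\leq\lambda_1$ and $\mu_1\geq\lambda_3$, only the identity and the transpositions $(12)$, $(23)$ can contribute. The term of $(12)$ is nonzero only if $\mu_2>\lambda_1$, and that of $(23)$ only if $\mu_2<\lambda_3$. If $\lambda_3\leq\mu_2\leq\lambda_1$, then $m=\min(x,y)$ and (\ref{kostka}) holds. If $\mu_2>\lambda_1$, then $m=\mu_1-\mu_2<x\leq y$, and the term of $(12)$ cancels the monomials $t^{x+y-j}$ with $m<j\leq x$. The case $\mu_2<\lambda_3$ is symmetric.

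(b) The three sets $\Lambda$ involved consist of the partitions which dominate the triple obtained by lowering $\lambda_i$, before reordering. The reordering is done by switching adjacent entries of the form $(r-1,r)$. The partial sums of a partition form a concave sequence of integers, so a partition dominates the triple before such a switch if and only if it does afterwards. Hence (b) follows from (a).
\end{proof}

\subsection{The layers $H_h$ and $C_c$}\label{layers}

For integers $k$ and $g,l,a\geq0$, we set
\begin{equation}\label{defS}
S(k,g,l,a)=\sum_{s=1}^{\min(g,l)}\frac{(g+l+1-2s)(a+s)(a+g+l+1-s)}{(k+s)!\,(k+g+l+1-s)!}.
\end{equation}
This sum is symmetric in $g$ and $l$. We call $(k,g,l,a)$ \emph{admissible} if $g,l\geq1$ and $a,k+g,k+l\geq0$. In this case $S(k,g,l,a)>0$. For $\varepsilon,\delta\in\{1,2\}$, we define
\[
M_{\varepsilon,\delta}(k,g,l,a)=(k+\varepsilon-\delta,\ g-\varepsilon,\ l+3-\varepsilon,\ a+\varepsilon).
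\]

\begin{lemma}\label{rows}
Fix $n,c\geq0$. For $h\geq0$, let $H_h=b(n,h,c)-b(n,h-1,c)$, and set
\[
k=\max(h-c,\lceil h/2\rceil),\quad g=n-h-k+1,\quad l=2h-k-e+1,\quad a=k+h-e.
\]
\begin{itemize}
\item[(a)] $H_h\neq0$ if and only if $g\geq1$. Then the support of $H_h$ is $[h,2h-k]$. For $e$ in the support, $(k,g,l,a)$ is admissible, $k\geq a\geq l-1$, and
\[
H_h(e)=\frac{n!}{(e-h)!}\,S(k,g,l,a).
\]
\item[(b)] Replacing $h$ by $h+1$ transforms $(k,g,l,a)$ by $M_{2,1}$ or by $M_{1,1}$. The latter occurs only if $a=l$.
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{region}), $H_h(e)$ is the sum of $f^\mu$ over the triples $\mu$ of size $n$ with $\mu_3=e-h\geq0$ and $k\leq\mu_2\leq\min(2h-e,n-h)$. Put $\mu_2+1=k+s$ in (\ref{hook}) to get (a). When $h$ grows by one, $k$ either grows by one or is unchanged. The latter requires $h=2k-1$, that is, $a=l$.
\end{proof}

\begin{lemma}\label{columns}
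Fix $n,h\geq0$. For $c\geq0$, let $C_c=b(n,h,c)-b(n,h,c-1)$, and set $K=1+\min(h-c,\lfloor(n-c)/2\rfloor)$ and
\[
k=e-c-K,\quad g=K-c,\quad l=K+2c-e,\quad a=n+c-e+1-K.
\]
\begin{itemize}
\item[(a)] $C_c\neq0$ if and only if $g\geq1$. Then the support of $C_c$ is $[2c,2c+K-1]$. For $e$ in the support, $(k,g,l,a)$ is admissible and
\[
C_c(e)=\frac{n!}{(n+c-e+2)!}\,S(k,g,l,a).
\]
\item[(b)] Replacing $c$ by $c+1$ transforms $(k,g,l,a)$ by $M_{2,2}$ or by $M_{1,2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Here the sum is over the triples $\mu$ of size $n$ with $\mu_1=n+c-e$, $\mu_3\geq0$ and $\max(c,e-2c)\leq\mu_2\leq K-1$. Put $\mu_3=k+s$ in (\ref{hook}), and note that $k+g=e-2c$, $k+l=c$ and $a\geq l-1$. This gives (a). When $c$ grows by one, $K$ either drops by one or is unchanged, whence (b).
\end{proof}

\begin{example}
For $\lambda=(2,2,2)$, the layers $H_h$ are as follows.
\[
\begin{array}{c|ccccccc}
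e&0&1&2&3&4&5&6\\ \hline
H_0&1\\
H_1&&5\\
H_2&&&14&10\\
H_3&&&&14&16\\
H_4&&&&&9&16&5\\ \hline
b(\lambda)&1&5&14&24&25&16&5
\end{array}
\]
\end{example}

\section{Monotonicity properties of the sum $S$}\label{sec3}

In this section, we study three quotients attached to an admissible quadruple:
\[
\rho=\frac{S(k,g-1,l,a)}{S(k,g,l,a)},\qquad
\sigma=\frac{S(k-1,g+1,l,a)}{S(k,g,l,a)},\qquad
\chi=\frac{S(k,g,l,a+1)}{S(k,g,l,a)}.
\]
We consider $\rho$ only for $k\geq0$. Most of the inequalities that we need come from writing these quotients as means and applying (O4). One of them requires an integral representation.

\subsection{Other expressions of $S$}

\begin{lemma}\label{expressions}
Let $Q=(a+g)(a+l)+a-k$. Then
\begin{equation}\label{closed}
S(k,g,l,a)=\frac{Q}{(k+g)!\,(k+l)!}-\frac{Q-gl}{(k+g+l)!\,k!}.
\end{equation}
If $k+g\geq0$, then
\begin{equation}\label{sum1}
S(k,g,l,a)=\frac{g}{(k+g+l)!\,(k+g)!}\sum_{i=1}^{l}\frac{(k+g+i-1)!}{(k+i)!}\,\big[a(a+l)+(g+1)(a+i)\big].
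\end{equation}
If $k\geq0$, then
\begin{equation}\label{sum2}
S(k,g,l,a)=\frac{g}{k!\,(k+l)!}\sum_{i=0}^{l-1}\frac{(k+i)!}{(k+g+i+1)!}\,\big[(a+1)(a+l+1)+(g-1)(a+l-i)\big].
\end{equation}
\end{lemma}

\begin{proof}
The summand of (\ref{defS}) changes sign under $s\mapsto g+l+1-s$, so we may let $s$ run from $1$ to $l$. This summand equals $\Phi(s)-\Phi(s-1)$, where
\[
\Phi(s)=\frac{(a+s)(a+g+l-s)+a-k}{(k+s)!\,(k+g+l-s)!}.
\]
This gives (\ref{closed}). Once multiplied by $g$, the summands of (\ref{sum1}) and (\ref{sum2}) are $\Phi_1(i)-\Phi_1(i-1)$ and $\Phi_2(i)-\Phi_2(i+1)$ respectively, where
\[
\Phi_1(i)=\frac{(k+g+i)!}{(k+i)!}(Q-gl+gi),\qquad\Phi_2(i)=\frac{(k+i)!}{(k+g+i)!}(Q-gi).
\]
Thus both formulas reduce to (\ref{closed}).
\end{proof}

\subsection{Variations of $\rho$, $\sigma$ and $\chi$}

\begin{proposition}\label{variations}
Consider the passage from $(k,g,l,a)$ to one of the quadruples listed below. Assume that both quadruples are admissible and, for the claims on $\rho$, that both have a nonnegative first entry.
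\begin{itemize}
\item[(a)] In passing to $(k,g+1,l,a)$ or $(k-1,g+1,l,a)$, $\rho$ increases and $\sigma$ decreases.
\item[(b)] In passing to $(k+1,g,l-1,a+1)$, $\rho$ increases. In passing to $(k,g,l-1,a+1)$, $\sigma$ decreases.
\item[(c)] If $a\geq l-1$, then $\rho$ increases in passing to $(k,g,l+1,a+1)$.
\item[(d)] In passing to $M_{\varepsilon,\delta}(k,g,l,a)$, $\chi$ decreases.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $W_i=(k+g+i-1)!/(k+i)!$ for $1\leq i\leq l$. Telescoping as above, we get
\[
B:=\frac{1}{(k+g)!\,(k+l)!}-\frac{1}{(k+g+l)!\,k!}=\frac{g}{(k+g+l)!\,(k+g)!}\sum_{i=1}^lW_i>0 .
\]
Set $\Delta=S(k,g,l,a)/B$ and $\Omega=gl/((k+g+l)!\,k!\,B)$. By (\ref{closed}), we have $\Delta=Q+\Omega$ and
\begin{align*}
\rho&=(k+g)\Big(1-\frac{a+l}{\Delta}\Big)-\frac{\Omega}{\Delta}\Big(a+1+\frac{a(a+l)}{g}\Big),\\
\sigma&=(k+l)\Big(1+\frac{a+l+1}{\Delta}\Big)+\frac{\Omega}{\Delta}\Big(a+\frac{(a+1)(a+l+1)}{g}\Big).
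\end{align*}
For $k\geq0$, the inequality $\rho\geq0$ forces $\Delta\geq a+l$. Hence it is enough to see that $\Delta$ increases and $\Omega$ decreases in both passages.

By (\ref{sum1}), $\Delta=a(a+l)+(g+1)(a+\langle i\rangle_W)$. The two passages multiply $W_i$ by $k+g+i$ and by $k+i$ respectively, so $\Delta$ increases by (O4). Next, $\Omega=0$ for $k<0$, while for $k\geq0$
\[
\frac{l}{\Omega}=\sum_{i=1}^l\frac{(k+g+1)\cdots(k+g+i-1)}{(k+1)\cdots(k+i)}.
\]
Each term of this sum increases in both passages.

(b) and (c), for $\rho$. We may assume $g\geq2$, since otherwise $\rho=0$. Let $W_i$ now denote the summand of (\ref{sum2}). Then $\rho=(1-\frac1g)\langle\varphi\rangle_W$, where
\[
\varphi(i)=(k+g+i+1)\Big(1-\frac{1}{g-1+\kappa_i}\Big),\qquad\kappa_i=\frac{(a+1)(a+l+1)}{a+l-i}.
\]
The function $\varphi$ is increasing. In case (b), shift the index of the new sum so that it runs over $1\leq i\leq l-1$. In case (c), it runs over $0\leq i\leq l$. In both cases, the factorials in $W_i$ are unchanged, while the bracket, which decreases with $i$, receives a positive additive constant. By (O3), the new weights $W'$ satisfy $W\preceq W'$. Moreover, $\kappa_i$ is replaced by
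\[
\frac{(a+2)(a+l+1)}{a+l-i+1}\ \text{ in case (b)},\qquad\frac{(a+2)(a+l+3)}{a+l-i+2}\ \text{ in case (c)}.
\]
Both numbers are at least $\kappa_i$ for $i\leq l-1$. Indeed $a+l-i\geq a+1$, and in case (c) we have $(a+2)(a+l+3)\geq(a+3)(a+l+1)$. We conclude by (O4).

(b), for $\sigma$. Let $W_i$ denote the summand of (\ref{sum1}). Then $\sigma=(1+\frac1g)\langle\varphi\rangle_W$ with the increasing function
\[
\varphi(i)=(k+i)\Big(1+\frac{1}{g+1+\kappa_i}\Big),\qquad\kappa_i=\frac{a(a+l)}{a+i}.
\]
The passage removes the index $i=l$ and adds a positive constant to the bracket, which increases with $i$. Hence $W'\preceq W$. It also replaces $\kappa_i$ by the larger number $(a+1)(a+l)/(a+1+i)$. We conclude by (O4).

(d) Put $y=k-a$ and $N=2a+g+l+1$, and index the terms of (\ref{defS}) by $r=a+s$. They become
\[
W_r=\frac{(N-2r)\,r\,(N-r)}{(y+r)!\,(y+N-r)!},\qquad\max(a+1,-y)\leq r\leq a+\min(g,l).
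\]
Then $\chi=\langle\varphi_N\rangle_W$, where $\varphi_N(r)=(1+\frac1r)(1+\frac1{N-r})$. This function decreases with $N$, and with $r$ in the range $0<r<N/2$. The map $M_{\varepsilon,\delta}$ replaces $(N,y)$ by $(N+3,y-\delta)$ and moves both ends of the support weakly to the right. On the common support,
\[
\frac{W'_r}{W_r}=\Big(1+\frac{3}{N-2r}\Big)\Big(1+\frac3{N-r}\Big)\frac{(y+r)!}{(y+r-\delta)!}\,\frac{(y+N-r)!}{(y+N-r+3-\delta)!}
\]
increases with $r$. Thus $W\preceq W'$, and $\langle\varphi_{N+3}\rangle_{W'}\leq\langle\varphi_{N+3}\rangle_W\leq\langle\varphi_N\rangle_W$.
\end{proof}

\subsection{Variation of $\rho$ under $M_{1,1}$ and $M_{2,1}$}

\begin{proposition}\label{M11}
If $k>a\geq l\geq1$ and $g\geq2$, then $\rho$ decreases in passing from $(k,g,l,a)$ to $M_{1,1}(k,g,l,a)=(k,g-1,l+2,a+1)$.
\end{proposition}

\begin{proof}
For $g=2$ the new value of $\rho$ is zero, so assume $g\geq3$. Put $y=k-a\geq1$, $A=a+l$, $p(t)=\sum_{i=0}^{l-1}(A-i)t^i$, and
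\begin{align*}
F(t)&=aA(1-t^l)+y(1-t)^2p(t)\\
&=kA-y(A+1)t-a(k+l)t^l+y(a+1)t^{l+1}.
\end{align*}
On $(0,1)$ the function $F$ is positive and decreasing, since
\begin{equation}\label{derivative}
F'(t)=-aAl\,t^{l-1}-y(A+1)(1-t^l)-yal\,t^{l-1}(1-t).
\end{equation}
It does not depend on $g$. Euler's beta integral and (\ref{closed}) give
\[
k!\,(k+l)!\,S(k,g,l,a)=\int_0^1\frac{(1-t)^{g-1}}{(g-1)!}\,t^{k-1}F(t)\,dt .
\]
Let $\hat F$ be the polynomial attached in the same way to $(k,l+2,a+1)$. As $k\geq2$, integration by parts shows that, for $g\geq2$, the quotient
\[
S(k,g-1,l+2,a+1)/S(k,g,l,a)
\]
is a positive constant, independent of $g$, times the mean of
\[
T(t)=\frac{(k-1)\hat F(t)+t\hat F'(t)}{tF(t)}
\]
for the measure $(1-t)^{g-1}t^{k-1}F(t)\,dt$. The proposition says that this quotient increases from $g-1$ to $g$. By the continuous form of (O4), it suffices to prove the following

\medskip\noindent
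{\bf Claim.} \emph{The function $T$ is decreasing on $(0,1)$.}

\medskip\noindent
\emph{Proof of the claim.} Put $z=y-1\geq0$, so that $k-1=z+a$, and
\[
m=l+2,\qquad s=A+3,\qquad w=\frac{a(a+1)s}{a+2},\qquad\omega=(a+1)z+w .
\]
We apply (\ref{derivative}) to $\hat F$, and we use the identities
\begin{align*}
t(1-t^m)&=1-t^m-(1-t)^2\textstyle\sum_{i=0}^{m-1}t^i,\\
mt^m(1-t)&=1-t^m-(1-t)^2\textstyle\sum_{i=0}^{m-1}(i+1)t^i .
\end{align*}
We obtain
\[
(k-1)\hat F+t\hat F'=-mt^m\big((a+1)s-w+wt\big)+\gamma(1-t^m)+(1-t)^2\sum_{i=0}^{l+1}v_it^i,
\]
where
\begin{align*}
\gamma&=(k-1)(a+1)s-z(s+1)-\omega=\big(a(A+2)-2\big)z+(a+1)w,\\
v_i&=z(k-1)(s-i)+z(s+1)+\omega(i+1).
\end{align*}
These numbers are positive. Next, we have
\[
1-t^m=\frac ml\,t(1-t^l)+(1-t)^2\sum_{i=0}^l\Big(1-\frac{2i}l\Big)t^i .
\]
Hence, setting
\[
q(t)=\sum_{i=0}^{l+1}v_it^i+\gamma\sum_{i=0}^l\Big(1-\frac{2i}l\Big)t^i,\qquad r=\frac{\gamma m}{laA},
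\]
we get
\[
T=-\frac{mt^{m-1}((a+1)s-w+wt)}{F}+r+\Big(\frac{q}{ytp}-r\Big)\frac{y(1-t)^2p}{F}.
\]
The first term is decreasing, because $0<w<(a+1)s$. The last factor is positive and decreasing. Indeed, $p/(1+t+\cdots+t^{l-1})$ decreases by (O4), hence so does $(1-t)^2p/(1-t^l)$. It remains to show:
\begin{itemize}
\item[(1)] $q/(tp)$ is decreasing on $(0,1]$;
\item[(2)] $q(1)\geq ry\,p(1)$.
\end{itemize}
Write $p(1)=l\bar p$ and $q(1)=m\bar q$. Then $\bar p=a+\frac{l+1}2$ and
\[
\bar q=(\bar p+2)z^2+\beta z+\frac{l+3}2\,w,\qquad\text{where }\ \beta=a(\bar p+2)+A+4+\frac{(a+1)(l+3)}2 .
\]
Note that $2\leq\frac{l+3}2\leq\bar p\leq A$.

Let us show (1). The first and last coefficients of $q$ are positive. For $1\leq i\leq l$, the coefficients of $t^i$ in $q$ and in $tp$ are affine functions of $i$. So, for every real $\xi$, the coefficients of $q-\xi tp$ change sign at most twice. By Descartes' rule, $q/(tp)$ takes each value at most twice on $(0,\infty)$, counted with multiplicity. As it tends to $+\infty$ at both ends, its only critical point is its minimum. Thus it is enough that its derivative at $1$ be nonpositive.

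This condition says that the mean of $j=i-\frac{l+1}2$, weighted by the coefficients of $q$, is at most its mean weighted by those of $tp$. The coefficient of $t^i$ in $tp$ is $\bar p-j$, and $v_i=\bar q-(z^2-z-w)j$. So the two means are
\[
-\frac{l+1}{12\,\bar q}\big((l+3)(z^2-z-w)+2\gamma\big)\qquad\text{and}\qquad-\frac{l^2-1}{12\,\bar p},
\]
and the condition reads
\[
\bar p\,\big[(l+3)z^2+(2a(A+2)-l-7)z+(2a-l-1)w\big]\geq(l-1)\bar q .
\]
We compare the coefficients of $z^2$, $z$ and $w$. For $z^2$, we need $4\bar p\geq2(l-1)$, which is clear. For $w$, we use $2a-l-1\geq l-1$ and $\bar p\geq\frac{l+3}2$. For $z$, we have $\beta\leq(2a+1)\bar p+2a+A+4\leq(2a+5)\bar p$, and
\[
2a(A+2)-l-7-(l-1)(2a+5)=2(a^2-1)+6(a-l)\geq0 .
\]

Let us show (2), which reads $aA\bar q\geq(z+1)\bar p\gamma$. We compare the coefficients of the powers of $z$. For $z^2$, we need $aA(\bar p+2)\geq\bar p(aA+2a-2)$. For the constant term, we need $aA\frac{l+3}2\geq(a+1)\bar p$. Both follow from $A\geq\bar p$. Finally, since $2\bar p=A+a+1$, we have $\beta\geq(a+2)\bar p+3a+5$. Together with $w\leq a(A+3)$, this gives
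\[
aA\beta\geq a\bar p\,(aA+2A+3a+5)\geq\bar p\,\big(a(A+2)-2+(a+1)w\big),
\]
which is the inequality for the coefficients of $z$. This proves the claim.
\end{proof}

\begin{corollary}\label{M21}
If $k>a\geq l-1\geq0$ and $g\geq3$, then $\rho$ decreases in passing from $(k,g,l,a)$ to $M_{2,1}(k,g,l,a)=(k+1,g-2,l+1,a+2)$.
\end{corollary}

\begin{proof}
Comparing the two sums (\ref{defS}) term by term, we see that $\rho$ is the mean, weighted by the terms of $S(k,g,l,a)$, of the numbers
\begin{equation}\label{theta}
\theta_s=(k+g+l+1-s)\Big(1-\frac1{g+l+1-2s}\Big)\Big(1-\frac1{a+g+l+1-s}\Big)
\end{equation}
for $s<g$, and $\theta_g=0$. They decrease with $s$.

Suppose $l\geq2$. Passing to $(k+1,g-1,l-1,a+1)$ deletes the term $s=1$ from both sums, so $\rho$ decreases. Applying Proposition \ref{M11} to this new quadruple gives the result.

Suppose $l=1$. Then $\rho=(k+g+1)(1-\frac1g)(1-\frac1{a+g+1})$. The new value of $\rho$ is at most the new value of $\theta_1$, which is $(k+g+1)(1-\frac1{g-1})(1-\frac1{a+g+2})$. We conclude because $\log(1-\frac1x)$ is concave.
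\end{proof}

\section{Three comparisons between Betti sequences}\label{sec4}

In this section, we apply the previous inequalities to the layers. We first let $h$ or $c$ vary in $b(n,h,c)$, and then $n$. Finally we prove a quadratic inequality which involves the three terms of (\ref{recursion}).

\subsection{Variation of $h$ and $c$}

\begin{proposition}\label{compare-hc}
In the notation of \ref{layers}, we have $H_h\preceq H_{h'}$ for $h\leq h'$ and $C_c\preceq C_{c'}$ for $c\leq c'$. Consequently,
\[
b(n,h-1,c)\preceq b(n,h,c)\qquad\text{and}\qquad b(n,h,c-1)\preceq b(n,h,c).
\]
\end{proposition}

\begin{proof}
The second claim follows from the first one by (O1). In each family, the nonzero layers have consecutive indices, and both ends of their supports increase with the index. By (O2) and (O3), it is enough to consider two consecutive layers whose supports both contain $e-1$ and $e$, and to show that the quotient of the values at $e-1$ and $e$ decreases from the first layer to the second.

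By Lemma \ref{rows} and the symmetry of $S$,
\[
\frac{H_h(e-1)}{H_h(e)}=(e-h)\,\frac{\chi(k,g,l+1,a)}{\rho(k,l+1,g,a)}.
\]
Replace $h$ by $h+1$. The factor $e-h$ decreases, and so does the numerator, by Proposition \ref{variations}\,(d). The denominator becomes
\[
\rho(k+1,l+2,g-2,a+2)\quad\text{or}\quad\rho(k,l+3,g-1,a+1).
\]
It increases by Proposition \ref{variations}. In the first case, apply (b) twice and then the second passage of (a). In the second case, apply (b) once and then both passages of (a).

Likewise, by Lemma \ref{columns},
\[
\frac{C_c(e-1)}{C_c(e)}=\frac{\chi(k-1,g,l+1,a)\ \sigma(k,l,g,a)}{n+c-e+3}.
\]
Replace $c$ by $c+1$. The denominator increases, and the factor $\chi$ decreases by (d). The factor $\sigma$ becomes
\[
\sigma(k,l+1,g-2,a+2)\quad\text{or}\quad\sigma(k-1,l+2,g-1,a+1).
\]
It decreases too. In the first case, apply (b) twice and then the first passage of (a). In the second case, apply (b) once and then both passages of (a). The intermediate quadruples are admissible because $k+l=c\geq0$ and $k+g=e-2c\geq3$.
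\end{proof}

\begin{proof}[Proof of Theorem \ref{dominance}]
We have $\nu_2+\nu_3\leq\lambda_2+\lambda_3$ and $\nu_3\leq\lambda_3$. Propositions \ref{formula} and \ref{compare-hc}, together with (O2), give $b(\nu)\preceq b(\lambda)$.
\end{proof}

\subsection{Variation of $n$}

\begin{proposition}\label{compare-n}
Let $n\geq1$, and suppose that $b_e(n,h_0,c)$ and $b_{e+1}(n,h_0,c)$ are positive. Then
\[
\frac{b_{e+1}(n-1,h_0,c)}{b_{e+1}(n,h_0,c)}\leq\frac{b_e(n-1,h_0,c)}{b_e(n,h_0,c)}.
\]
\end{proposition}

\begin{proof}
Consider the sequence $W^e=(H_h(e))_{0\leq h\leq h_0}$, indexed by $h$. By Lemma \ref{rows}, its support is an interval $I_e$, and $I_{e+1}\subset I_e\cup\{e+1\}$. By Proposition \ref{compare-hc}, we have $W^e\preceq W^{e+1}$.

For $h\in I_e$, let $\rho_e(h)$ be the value of $\rho$ at the quadruple of Lemma \ref{rows}. Replacing $n$ by $n-1$ lowers $g$ by one and does not affect $k,l,a$. Hence
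\[
\frac{n\,b_e(n-1,h_0,c)}{b_e(n,h_0,c)}=\langle\rho_e\rangle_{W^e}.
\]
If $h,h+1\in I_e$, then $k-a=e-h\geq1$. So $\rho_e$ is decreasing on $I_e$, by Lemma \ref{rows}\,(b), Proposition \ref{M11} and Corollary \ref{M21}. Moreover, $\rho_{e+1}\leq\rho_e$ on $I_e\cap I_{e+1}$, by Proposition \ref{variations}\,(c).

Suppose that $e+1\in I_{e+1}$. Then $e\in I_e$, and we claim that $\rho_{e+1}(e+1)\leq\rho_e(e)$. If $e\in I_{e+1}$, this follows from the two properties above. Otherwise the parameter $k$ of $H_e$ equals $e$. Then $H_e(e)$ has a single term, indexed by $(n-e,e,0)$, while the terms of $H_{e+1}(e+1)$ are indexed by partitions $(n-j,j,0)$ with $j\geq e$. For such a partition the number (\ref{theta}) is $(n-j+1)(1-\frac1{n-2j+1})$, which decreases with $j$. The claim follows.

Thus $\rho_e$ extends to a decreasing function $\psi$ on $I_e\cup I_{e+1}$ such that $\rho_{e+1}\leq\psi$ on $I_{e+1}$. By (O4),
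\[
\langle\rho_{e+1}\rangle_{W^{e+1}}\leq\langle\psi\rangle_{W^{e+1}}\leq\langle\psi\rangle_{W^e}=\langle\rho_e\rangle_{W^e}.\qedhere
\]
\end{proof}

\subsection{A quadratic inequality}

\begin{proposition}\label{quadratic}
Let $X=b(n,h,c)$, $Y=b(n,h-1,c)$ and $Z=b(n,h-1,c-1)$. For every $e$, we have
\[
X_eZ_e\leq Y_e(Y_e+Z_{e-1})+X_{e+1}Z_{e-1}.
\]
\end{proposition}

\begin{proof}
We may assume $Z_e>0$. Put $y=e-h$ and $\pi=(n-h,h-y,y)$. An element $\mu$ of $R_e(n,h,c)\setminus R_e(n,h-1,c)$ satisfies $\mu_3=y$. If $d(\mu)<e$, then $\mu\in R_{e-1}(n,h-1,c-1)$ by (\ref{region}). Otherwise $\mu=\pi$. Hence
\[
X_e\leq Y_e+Z_{e-1}+f^\pi,
\]
where the last term is omitted if $\pi$ is not a partition. As $Z_e\leq Y_e$, it remains to show that $f^\pi Z_e\leq X_{e+1}Z_{e-1}$ when $\pi$ is a partition.

Let $\mu\in R_e(n,h-1,c-1)$. By (\ref{region}),
\begin{equation}\label{bounds}
\mu_1>n-h,\qquad\mu_2\leq h-y-2,\qquad y+1\leq\mu_3\leq c-1 .
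\end{equation}
Since such a $\mu$ exists, $\tau=(n-h,h-y-1,y+1)$ is a partition and lies in $\Lambda(n,h,c)$. We have $d(\tau)=e+1$, hence $f^\tau\leq X_{e+1}$.

Put $\mu^+=(\mu_1,\mu_2+1,\mu_3-1)$. By (\ref{bounds}), this is a partition. It lies in $R_{e-1}(n,h-1,c-1)$. Indeed, we have $\mu_1^++2\mu_3^+>n-h+2y\geq e$, and the other conditions in (\ref{region}) are inherited from $\mu$. By (\ref{hook}), with $p=\mu_1-\mu_2+1$ and $r=\mu_2-\mu_3+1$,
\[
\frac{f^{\mu^+}}{f^\mu}=\frac{\mu_3}{\mu_2+2}\Big(1-\frac1p\Big)\Big(1+\frac1{p+r}\Big)\Big(1+\frac2r\Big).
\]
The product of the last three factors increases with $p$ and decreases with $r$. Since $\tau^+=\pi$, the bounds (\ref{bounds}) give $f^{\mu^+}/f^\mu\geq f^\pi/f^\tau$. Summing over $\mu$, we obtain $f^\pi Z_e\leq f^\tau Z_{e-1}\leq X_{e+1}Z_{e-1}$.
\end{proof}

\section{Log-concavity in the three-row case}\label{sec5}

We now combine the three comparisons to prove the main theorem, and we state two consequences.

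\subsection{Proof of Theorem \ref{main}}

We argue by induction on $n$, the case $n\leq1$ being trivial. Write $b=b(\lambda)$, and let $X,Y,Z$ be the three sequences of Proposition \ref{formula}\,(b). Fix $e$ with $0<e<d(\lambda)$, and put
\[
x=X_e,\qquad y=Y_{e-1},\qquad z=Z_{e-2}.
\]
Let $x^\pm,y^\pm,z^\pm$ be the same quantities with $e\pm1$ in place of $e$. By (\ref{recursion}),
\[
b_e=x+y+z,\qquad b_{e\pm1}=x^\pm+y^\pm+z^\pm .
\]
We have $x^->0$, because $b_{e+1}>0$, $X\geq Y\geq Z$ termwise, and the support of $X$ is an interval starting at $0$. The induction hypothesis and Proposition \ref{compare-hc} give
\begin{equation}\label{known}
x^-x^+\leq x^2,\qquad z^-z^+\leq z^2,\qquad x^-y^+\leq xy,\qquad y^-z^+\leq yz .
\end{equation}
Set $\Pi=x^-z^+$. We distinguish two cases.

\smallskip\noindent
(a) Suppose $\Pi\leq xz$. Then (\ref{known}) yields $x^-b_{e+1}\leq x\,b_e$, and in particular $x>0$. Proposition \ref{compare-n} yields $x\,b_{e-1}\leq x^-b_e$. Multiplying the two inequalities, we get $b_{e-1}b_{e+1}\leq b_e^2$.

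\smallskip\noindent
(b) Suppose $\Pi>xz$. Then $z^+>0$, and (\ref{known}) yields
\[
x^-b_{e+1}\leq\Pi+x(x+y),\qquad z^+b_{e-1}\leq\Pi+z(y+z).
\]
Therefore
\begin{align*}
\Pi\,(b_{e-1}b_{e+1}-b_e^2)&\leq\big(\Pi+x(x+y)\big)\big(\Pi+z(y+z)\big)-\Pi\,(x+y+z)^2\\
&=(\Pi-xz)\big(\Pi-(x+y)(y+z)\big).
\end{align*}
Proposition \ref{quadratic}, applied at the index $e-1$, gives
\[
\Pi\leq y(y+z)+xz\leq(x+y)(y+z).
\]
So again $b_{e-1}b_{e+1}\leq b_e^2$.

\smallskip
A positive log-concave sequence is unimodal, so the theorem is proved. \qed

\subsection{Consequences}

\begin{corollary}
\begin{itemize}
\item[(a)] Let $v$ be any endomorphism of $\mathbb{C}^n$ whose eigenspaces have dimension at most three. Then the even Betti numbers of the variety of $v$-stable complete flags form a log-concave sequence.
\item[(b)] Let $\lambda$ have at most three rows. In the Bruhat order of $\mathfrak{S}_n$, the lower ideal generated by the Schubert points of shape $\lambda$, in the sense of \cite{PT}, has log-concave rank numbers.
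\end{itemize}
\end{corollary}

\begin{proof}
(a) This variety is a disjoint union of copies of a product of Springer fibers, one for each eigenvalue. Each factor has at most three Jordan blocks, and a product of polynomials with positive log-concave coefficients has the same property.

(b) By the main result of \cite{PT}, these rank numbers are the numbers $b_e(\lambda)$.
\end{proof}

\section*{Index of the notation}

\begin{itemize}
\item[\ref{intro}\ ] $\mathcal{B}_u$
\item[\ref{betti}\ ] $b_e(\lambda)$, $d(\lambda)$, $f^\mu$, $K_{\mu\lambda}(t)$, $\lambda^{(i)}$
\item[\ref{notation}\ ] $\langle\varphi\rangle_A$, $A\preceq B$, (O1)--(O4)
\item[\ref{sequences}\ ] $\Lambda(n,h,c)$, $R_e(n,h,c)$, $b(n,h,c)$
\item[\ref{layers}\ ] $S(k,g,l,a)$, $M_{\varepsilon,\delta}$, $H_h$, $C_c$
\item[\ref{sec3}\ ] $\rho$, $\sigma$, $\chi$
\end{itemize}

\end{document}
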